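\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\PP}{\mathbf P}
\newcommand{\EE}{\mathbf E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Modulus of continuity of Lyapunov exponents]{The Optimal Modulus of Continuity of Lyapunov Exponents for Cocycles with Invariant Holonomies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
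Backes, Brown and Butler proved that Lyapunov exponents are continuous on the space of two-dimensional cocycles with invariant holonomies over a subshift of finite type. We show that the modulus of continuity is $1/\log(1/\delta)$ near every cocycle with distinct exponents. Near every fiber-bunched H\"older cocycle it is an explicit power of $1/\log(1/\delta)$. Both bounds are optimal.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be an invertible ergodic transformation of a probability space $(X,\mu)$, and let $A\colon X\to GL(2,\mathbb C)$ be measurable with relatively compact range. For $t\ge0$ put
\[
A^t(x)=A(f^{t-1}x)\cdots A(x),\qquad A^{-t}(x)=A^t(f^{-t}x)^{-1}.
\]
The \emph{Lyapunov exponents} of $A$ are the almost sure limits
\[
\lambda_\pm(A,\mu)=\pm\lim_{t\to\infty}\frac1t\log\|A^t(x)^{\pm1}\|.
\]

We study their dependence on $A$ when $f$ is a subshift of finite type and $\mu$ has product structure. Backes, Brown and Butler \cite{BBB} proved that they are continuous on $GL(2,\mathbb R)$-valued cocycles with invariant holonomies, and hence on fiber-bunched cocycles. Their proof is by contradiction and gives no modulus of continuity. We find the modulus, with no irreducibility assumption. For fiber-bunched cocycles the result is as follows. Here $\|\cdot\|_0$ is the uniform norm, and the other terms are defined in Section~\ref{s:def}.

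\begin{theorem}\label{t:bunched}
Let $\mu$ have bounded product structure, and suppose that balls of radius $t\le1$ have measure at least $ct^D$. For $\alpha>0$ set
\[
\beta=\begin{cases}1&\text{if }\alpha\ge D/2,\\ \alpha/(D-\alpha)&\text{if }\alpha<D/2.\end{cases}
\]
Every $\alpha$-fiber-bunched cocycle has a $C^\alpha$ neighborhood in which any two cocycles $A\neq B$ satisfy
\[
|\lambda_\pm(A,\mu)-\lambda_\pm(B,\mu)|\le C\Big(\log\frac1{\|A-B\|_0}\Big)^{-\beta}.
\]
\end{theorem}

Our main theorem, Theorem~\ref{t:main}, concerns the whole space considered in \cite{BBB}, where nothing is assumed to be H\"older. It gives the same estimate with $\beta=1$ near every cocycle with $\lambda_+>\lambda_-$. It implies the theorem of \cite{BBB}, with a weaker notion of convergence for the measures. Theorem~\ref{t:sharp} shows that these estimates cannot be improved. In particular the bound in Theorem~\ref{t:bunched} is attained for every Bernoulli measure and every $\alpha$.

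Some hypothesis on the cocycle is needed even for continuity. Discontinuity is common among continuous cocycles \cite{Bo}, and it occurs among H\"older cocycles that are not fiber-bunched \cite{BV,Bu}. The mechanism, which appears already in Kifer's example \cite{Ki}, is a rare event that sends the expanding direction to the contracting one. Our examples use it too.

As in \cite{BV,BBB}, our proof distinguishes an atomic and a non-atomic case, but we use neither couplings nor energies. Let $\iota$ be the mass that the law of the stable direction, given the past, puts outside two tiny balls. We show that vectors can then shrink only by an amount of order $1/\iota$ on the logarithmic scale. We also show that the stable direction misbehaves during a fraction of the time of order $\iota$. After reversing time in one of these estimates we multiply them, and $\iota$ cancels.

Moduli of continuity were previously known for random products and under irreducibility conditions. For i.i.d.\ products, continuity is due to Bocker and Viana \cite{BV} in dimension two and to Avila, Eskin and Viana \cite{AEV} in general. Le Page \cite{LP} proved local H\"older continuity for strongly irreducible proximal products. In dimension two, Duarte and Klein \cite{DK} proved local weak-H\"older continuity for finitely supported products with distinct exponents. Pointwise estimates, in which one of the two cocycles is fixed, were obtained by Tall and Viana \cite{TV}, and recently in higher dimensions \cite{Ba,LV} and for Markov chains \cite{Ta}. The result closest to ours is that of Duarte, Klein and Poletti \cite{DKP}, who proved local H\"older continuity near fiber-bunched cocycles that are pinching and twisting, in any dimension. Theorem~\ref{t:sharp} shows that pinching and twisting cannot be replaced there by $\lambda_+>\lambda_-$, and that the theorem of \cite{DK} does not extend to fiber-bunched cocycles.

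\section{Definitions and statement of main theorem}\label{s:def}

\subsection{Subshifts of finite type}
Throughout, $f\colon\Sigma\to\Sigma$ is a transitive two-sided subshift of finite type on $\ell$ symbols that is not a single periodic orbit. Write $x\sim_ny$ if $x_i=y_i$ for $|i|\le n$. The equivalence classes are the \emph{$n$-cylinders}. Fix $\theta\in(0,1)$ and use the metric $\theta^{\min\{|i|:x_i\ne y_i\}}$. The local stable set $W^s(x)$ consists of the points that agree with $x$ on $[0,\infty)$, and the local unstable set $W^u(x)$ of those that agree with $x$ on $(-\infty,0]$.

\subsection{Stable and unstable holonomies}
A \emph{cocycle with holonomies} is a continuous map $A\colon\Sigma\to GL(2,\mathbb C)$ together with invertible matrices $H^s_{xy}$ for $y\in W^s(x)$ and $H^u_{xy}$ for $y\in W^u(x)$. These are continuous in $(x,y)$ and satisfy $H^*_{yz}H^*_{xy}=H^*_{xz}$ and
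\[
H^s_{fx,fy}A^1(x)=A^1(y)H^s_{xy},\qquad H^u_{f^{-1}x,f^{-1}y}A^{-1}(x)=A^{-1}(y)H^u_{xy}.
\]
Following \cite{BBB}, we let $\cH$ be the space of such triples with the uniform distance. We denote a triple simply by $A$.

Let $\omega_j(A)$ be the supremum, over $x\sim_jy$, of $\|A^t(x)-A^t(y)\|$ for $t=\pm1$ and of $\|H^*_{xy}-I\|$ when it is defined. Let $\omega_j^*(A)$ be the supremum of $\|H^*_{xy}-H^*_{x'y'}\|$ over $x\sim_jx'$ and $y\sim_jy'$. Both decrease to $0$.

An $\alpha$-H\"older cocycle is \emph{$\alpha$-fiber-bunched} if $\|A^N(x)\|\,\|A^N(x)^{-1}\|\,\theta^{\alpha N}<1$ for some $N$ and all $x$. Such a cocycle has holonomies, and
\begin{equation}\label{e:bunched}
\omega_j(A)\le C\theta^{\alpha j},\qquad\omega^*_j(A)\le Ce^{-cj},
\end{equation}
with constants that are uniform on a $C^\alpha$ neighborhood; see \cite{BGV} and \cite[Theorem 3.1]{DKP}.

\subsection{Product structure of measures}
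Let $\cM_L$ be the set of invariant probabilities that give each symbol measure at least $1/L$ and satisfy
\[
L^{-1}\mu[w]\mu[w']\le\mu[ww']\le L\mu[w]\mu[w']
\]
whenever the concatenation $ww'$ is admissible. We give $\cM_L$ the weak-$*$ topology. A measure has \emph{bounded product structure} if it lies in some $\cM_L$. Equilibrium states of H\"older potentials are examples. Every $\mu\in\cM_L$ is ergodic, and admissible words satisfy
\begin{equation}\label{e:words}
L^{-2|w|}\le\mu[w]\le Ce^{-c|w|}.
\end{equation}
The upper bound holds because every word of length $\ell$ contains a symbol with two successors. Let $p_n$ be the least measure of an $n$-cylinder.

\subsection{Main theorem}

\begin{theorem}\label{t:main}
Let $A_0\in\cH$ and $\mu_0\in\cM_L$ satisfy $\lambda_+(A_0,\mu_0)>\lambda_-(A_0,\mu_0)$. There are neighborhoods $\mathcal U\subset\cH$ of $A_0$ and $\mathcal V\subset\cM_L$ of $\mu_0$, and a constant $C$, such that for all $A,B\in\mathcal U$ with $\|A-B\|_0>0$, all $\mu\in\mathcal V$ and all $N\ge1$,
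\begin{gather}
|\lambda_\pm(A,\mu)-\lambda_\pm(B,\mu)|\le\frac C{\log(1/\|A-B\|_0)},\label{e:mod}\\
0\le\frac1N\int\log\|A^N\|\,d\mu-\lambda_+(A,\mu)\le\frac C{\sqrt N}.\label{e:rate}
\end{gather}
\end{theorem}

Say that $\beta$ is \emph{attained near $A_0$}, in $\cH$ or in $C^\alpha$, if every neighborhood of $A_0$ in that space contains real cocycles $A_k,B_k$, at distances $\delta_k\to0$ from each other in that space, such that
\[
\liminf_k|\lambda_+(A_k,\mu)-\lambda_+(B_k,\mu)|\,\log^\beta(1/\delta_k)>0.
\]

\begin{theorem}\label{t:sharp}
The following hold for fully supported Bernoulli measures on full shifts.
\begin{enumerate}
\item Given $\mu$ and $\alpha$, let $\beta$ be as in Theorem~\ref{t:bunched}, with the least possible $D$. Then $\beta$ is attained in $C^\alpha$ near some $\alpha$-fiber-bunched cocycle.
\item For some $\mu$, the exponent $1$ is attained in $\cH$ near a cocycle with $\lambda_+>\lambda_-$.
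\item Given $\alpha>0$ and $\beta>1$, there is $\mu$ for which $\beta$ is attained in $C^\alpha$ near an $\alpha$-fiber-bunched cocycle with $\lambda_+>\lambda_-$.
\item For every $\mu$ there is $A_0\in\cH$, with $\lambda_+=\lambda_-$, such that $\lambda_+$ is not uniformly continuous on any neighborhood of $A_0$ in $\cH$.
\end{enumerate}
\end{theorem}

\section{Corollaries}

\begin{corollary}\label{c:cont}
The functions $\lambda_\pm$ are continuous on $\cH\times\cM_L$.
\end{corollary}

\begin{proof}
The sum $\lambda_++\lambda_-=\int\log|\det A|\,d\mu$ is continuous, and $\lambda_+$ is upper semicontinuous. This gives continuity where $\lambda_+=\lambda_-$. Near any other point, \eqref{e:rate} makes $\lambda_+$ a uniform limit of continuous functions.
\end{proof}

This contains the main theorem of \cite{BBB}. There the measures are fully supported and converge weakly, and their local product densities are continuous and converge uniformly to a positive function. If $w$ ends with $i$ and $w'$ begins with $j$, two applications of the local product structure show that $\mu[ww']$ is comparable to $\mu[w]\mu[ij]\mu[w']$. So such a sequence lies in a single $\cM_L$. Corollary~\ref{c:cont} needs neither continuity nor convergence of the densities.

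\begin{corollary}
For a hyperbolic automorphism of $\mathbb T^2$ with Lebesgue measure and $0<\alpha\le1$, the conclusion of Theorem~\ref{t:bunched} holds with $\beta=\alpha/(2-\alpha)$.
\end{corollary}

\begin{proof}
Here $\theta$ is the modulus of the contracting eigenvalue. The coding by a Markov partition is Lipschitz, and Lebesgue measure lifts to the Parry measure, for which $D=2$.
\end{proof}

\section{Preliminary results}

Divide $A$, $H^s$ and $H^u$ by the square roots of the moduli of their determinants. This operation is locally Lipschitz, preserves $\cH$ and fiber bunching, and subtracts $\frac12\int\log|\det A|\,d\mu$ from both exponents. So until Section~\ref{s:ex} \emph{all determinants have modulus one}. We write $\lambda=\lambda_+=-\lambda_-$.

Fix $\mu\in\cM_L$ and a bound $K\ge2$ for the norms of $A$, $H^s$ and $H^u$. The letters $C,c$ denote positive constants depending only on $\Sigma,L,K$, unless stated otherwise. \emph{Time reversal} replaces $(f,A)$ by $(f^{-1},A^{-1})$. It exchanges stable and unstable objects and preserves $\lambda$.

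\subsection{Projective cocycles}
We identify points of $\mathbb P^1$ with unit vectors and set $d(v,w)=|v\wedge w|$. This is the chordal metric of a round sphere. Write $v_t$ for the direction of $A^t(x)v$, and $g_t(v)=\log|A^t(x)v|$. Then
\begin{equation}\label{e:angle}
d(v_t,w_t)=d(v,w)\,e^{-g_t(v)-g_t(w)}.
\end{equation}
In unitary frames with first vector $v_t$, the matrix $A(f^tx)$ is upper triangular, with diagonal entries of moduli $e^{\pm(g_{t+1}-g_t)}$. Multiplying these matrices gives
\begin{equation}\label{e:tri}
\log\|A^N\|\le g_N-2\min_{0\le t\le N}g_t+\log(CN).
\end{equation}
Define
\[
R_T(x)=\max_{0\le i\le j\le T}\log\|A^{j-i}(f^ix)\|,\qquad b_T=\int R_T\,d\mu.
\]
The sequence $b_T$ is nondecreasing, subadditive and unchanged by time reversal, and $b_T\ge\lambda T$. The two holonomies show that $x_0,\dots,x_T$ determine $R_T(x)$ up to $4\log K$. By \eqref{e:tri}, every $v$ satisfies
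\begin{equation}\label{e:osc}
\osc_{[0,T]}g(v)\le R_T\le2\osc_{[0,T]}g(v)+\log(CT).
\end{equation}

\subsection{$s$- and $u$-states}
An \emph{$s$-state} \cite{AV,BBB} is a measurable family of probabilities $m_x$ on $\mathbb P^1$ that is invariant under $A$ and $H^s$, defined on a full measure union of local stable sets. If $\lambda>0$, we use the Dirac masses at the stable Oseledets directions. If $\lambda=0$, we use any $s$-state. One exists: in coordinates where $A$ is constant on local stable sets, take a fixed point of the map $(m_x)\mapsto(A(x)^{-1}_*m_{fx})$ on the weakly compact convex set of families that depend only on $(x_i)_{i\ge0}$.

Let $s$ be a random direction whose law given $x$ is $m_x$. Define $u$ in the same way after time reversal. The sequences $g_t(s)$ and $g_t(u)$ have stationary increments, and $g_t(s)/t\to-\lambda$ and $g_t(u)/t\to\lambda$ almost surely.

For a real sequence $g$ and $r>0$, let
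\[
F_N^r(g)=\max\sum_k(g_{i_k}-g_{j_k}-r),
\]
the maximum being over all families $0\le i_1<j_1\le i_2<j_2\le\dots\le N$, including the empty one. This is the downward truncated variation of \L ochowski \cite{Lo}. It is superadditive, so the following limits exist and equal the corresponding suprema:
\[
F^u(r)=\lim\tfrac1N\EE F^r_N(g(u)),\qquad F^s(r)=\lim\tfrac1N\EE F_N^r(-g(s)).
\]
Time reversal exchanges them. Put $F=\min(F^u,F^s)$.

\begin{lemma}\label{l:pert}
Let $r\ge C$ and $\|B-A\|_0\le e^{-4r}$. Then
\begin{gather*}
\lambda(B)\le\lambda(A)+2F(r)+Ce^{-r},\\
\frac1N\int\log\|A^N\|\,d\mu\le\lambda(A)+2F(r)+\frac{2r+\log(CN)}N.
\end{gather*}
\end{lemma}

\begin{proof}
By time reversal it suffices to prove this with $F^u$. Write $g=g(u)$. The second bound follows from \eqref{e:tri}, since $-\min_{t\le N}g_t\le r+F_N^r(g)$.

For the first, let $\delta=e^{-4r}$ and $\phi_t=g_{t+1}-g_t$. In the frames along $u$, the entries of $B(f^tx)$ are bounded in modulus by those of $(1+K\delta)\mat{e^{\phi_t}}K\delta{e^{-\phi_t}}$. Expand the product of $N$ such matrices as a sum over paths in $\{1,2\}$. A path that moves $k$ times from $1$ to $2$ has at most $k+1$ sojourns at $2$. A sojourn $[i,j]$ gains a factor $e^{2(g_i-g_j)}$ over staying at $1$. So the path has weight at most
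\[
(1+K\delta)^NK^2e^{2r}e^{g_N+2F^r_N(g)}\zeta^{2k},\qquad\zeta^2=K^3\delta e^{2r}<1.
\]
The path switches at most $2k+1$ times, so the sum of $\zeta^{2k}$ over all paths is at most $2\zeta^{-1}(1+\zeta)^N$. Take logarithms and expectations, divide by $N$, and let $N\to\infty$.
\end{proof}

\subsection{Conditioning on the past}\label{s:past}
Fix $n\ge0$. We straighten the cocycle as in \cite{AV,BBB}, but only within $n$-cylinders. Let $x^\circ$ agree with $x$ on $(-\infty,n]$ and continue in a way that depends only on $x_n$. Conjugate $A$ and its holonomies by $H^u_{xx^\circ}$. In the new coordinates, $H^u_{xy}=I$ whenever $x$ and $y$ agree on $(-\infty,n]$. Hence $A^t$ is measurable with respect to
\[
\cG_t=\sigma(x_i:i\le t+n),
\]
and the $u$-state is $\cG_0$-measurable. The conjugacy is within $\omega_n(A)$ of the identity. It replaces $K$ by $K^3$, and it changes $R_T$ and all differences $g_i-g_j$ by at most $2\log K$. It therefore affects $F^u$ and $F^s$ only through a bounded shift of $r$, which is harmless in all our estimates. We use these coordinates whenever we condition on $\cG_t$.

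A \emph{past} is a sequence $z=(x_i)_{i\le n}$. The \emph{state} of $z$, or of $x$, is the word $x_{-n}\dots x_n$. Let $\PP_z$ be the conditional law of $(x,s)$ given $z$. We discard a null set of pasts, so that the following always hold. First, conditioning $\PP_z$ on $\cG_t$ and shifting by $t$ gives $\PP_{z'}$, where $z'$ is the past of $f^tx$. Second, an admissible word $w$ follows $z$ with probability between $\mu[w]/L$ and $L\mu[w]$. Any symbol can be reached from any other in at most $\ell$ steps, so every function $\psi\ge0$ of $(x_i)_{i\ge0}$ satisfies
\begin{equation}\label{e:cond}
\EE_z\,\psi\circ f^{n+1}\le L\int\psi\,d\mu,\qquad\sum_{k=1}^\ell\EE_z\,\psi\circ f^{n+k}\ge c\int\psi\,d\mu.
\end{equation}

We will often use the following \emph{comparison principle}. Suppose $z$ and $z'$ agree on $[0,n]$. Replace $z$ by $z'$, keep the later coordinates, and move $s$ by the stable holonomy. This sends $\PP_z$ to a measure within a factor $L^2$ of $\PP_{z'}$. The same is true after conditioning both measures on a common finite continuation. If $z$ and $z'$ have the same state, the operation changes each $s_t$ and each $R_t$ by at most $C\omega_n(A)$.

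\begin{lemma}\label{l:block}
Let $\bar b=b_T+n+1$. There is a function $R^*\ge R_T$ such that $\EE_z\exp(cR^*/\bar b)\le2$ for all $z$, and such that for $r\ge C\bar b$ and all $v$,
\[
F_T^r(\pm g(v))\le R^*\one_{R^*>r}.
\]
For these $r$ we have $F^u(r),F^s(r)\le C\bar b/T$. If $b_T\ge C(n+1)$, then $\PP_z(R_T\ge cb_T)\ge c$ for all $z$.
\end{lemma}

\begin{proof}
Since $|R_T\circ f^k-R_T|\le Ck$, \eqref{e:cond} gives
\[
cb_T-C(n+1)\le\EE_zR_T\le C'\bar b.
\]
Cut $[0,T]$ into consecutive pieces, ending a piece as soon as the quantity $R$ computed on it exceeds $2C'\bar b$. Each piece is the last with conditional probability at least $1/2$. Thus the number $J$ of pieces satisfies $\PP_z(J>k)\le2^{-k}$. On each piece $R$ is at most $h=2C'\bar b+C$. Put $R^*=hJ$.

The change of $g(v)$ over an interval is at most $2h$ plus $h$ times the number of whole pieces in it. For $r\ge2h$ this gives the bound on $F^r_T$, and also $F^r_{kT}\le\sum_{j<k}R^*\circ f^{jT}$, which bounds $F^u$ and $F^s$. The last assertion follows from the Paley--Zygmund inequality.
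\end{proof}

\subsection{Two properties of the base}
No rate of mixing is assumed for $\mu$. The classical device of ladder times nevertheless gives a diffusive bound for Birkhoff sums $S_t\phi$.

\begin{lemma}\label{l:diff}
Let $\phi$ be continuous, with $|\phi|\le\Omega$. Suppose that $|S_k\phi(x)-S_k\phi(y)|\le\Omega$ whenever $x$ and $y$ agree on $[0,k]$. Then
\[
\int\max_{t\le T}\Big|S_t\phi-t\int\phi\,d\mu\Big|\,d\mu\le C\Omega\sqrt T.
\]
\end{lemma}

\begin{proof}
We may assume $\int\phi\,d\mu=0$ and $\Omega=1$. Let $q$ be the probability that $S_t=S_t\phi$ reaches $[r,\infty)$ before it becomes negative. We claim that $qr\le C$. We may assume $r$ is large.

Replace $S_t$ by a function of $x_0,\dots,x_t$ within $1$ of it. By \eqref{e:cond} with $n=0$, after any stopping time this process gains $r-C$ before losing $C$, with conditional probability at least $cq$. Apply this each time it has fallen by a further constant. Starting from any stopping time, it then loses $r/4$ before gaining $r/2$ with probability at most $(1-cq)^{cr}$. If $qr$ were large, this would be less than $1/4$, and $S_t$ would tend to $+\infty$ almost surely. This is impossible, because ergodic sums of mean zero are recurrent \cite{At}.

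Now let $t^*$ maximize $S_t$ on $[0,T]$. For each integer $y\in[0,S_{t^*}-r]$, consider the last $t<t^*$ with $S_t\le y$. These times are distinct, and at each of them $f^tx$ lies in the event defining $q$. Hence $\int S_{t^*}\,d\mu\le r+Tq$. Take $r=\sqrt T$, and repeat the argument for $-\phi$.
\end{proof}

\begin{lemma}\label{l:hit}
There is $c_1>0$ with the following property. Let $T\ge\max(1/p_{n+1},C(n+1))$, and let $w,w'$ be admissible words of length $2n+3$ with the same first symbol. If $\cO\subset\Sigma$ and $\PP_z(\cO)\ge1-c_1$, then there are $x,x'\in\cO$ extending $z$, and $0\le t<T$, such that $x$ and $x'$ read $w$ and $w'$ on $[t-n-1,t+n+1]$ and agree at all earlier places.
\end{lemma}

\begin{proof}
Consider pairs $(t,h)$, where $2n+2\le t<T$ and $h$ extends $z$ up to the place $t-n-2$ so that $hw$ is admissible. The sum of $\PP_z[h]$ over these pairs is at least $cT$. Suppose the conclusion fails. Then for each pair one of $[hw]$ and $[hw']$ misses $\cO$. We may assume that $[hw]$ does so for pairs carrying half of the sum.

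Let $N$ count the occurrences of $w$ centered at these times $t$. Then $\EE_z(N\one_{\cO^c})\ge cT\mu[w]$. By \eqref{e:words}, two given occurrences at distance $j$ have joint probability at most $C\mu[w](e^{-cj}+\mu[w])$. As $T\mu[w]\ge1$, it follows that $\EE_zN^2\le C(T\mu[w])^2$. The Cauchy--Schwarz inequality gives $\PP_z(\cO^c)\ge c$.
\end{proof}

In particular, each state is visited before time $T$ with $\PP_z$-probability at least $c_1$.

\section{Reductions in the proof of Theorems \ref{t:bunched} and \ref{t:main}}

\subsection{Key proposition}

\begin{proposition}\label{p:key}
There is $c_0=c_0(\Sigma,L,K)>0$, and for each $m$ there are $C_1$ and $C$ depending only on $\Sigma,L,K,m$, such that the following holds. Let $n>m$, and let $\omega_0\ge\dots\ge\omega_n$ satisfy $\omega_j\ge\omega_j(A)$ and $\omega_m\le c_0$. Put $\eta=\omega_n$ and $\Omega=1+\sum_{j\le n}\omega_j$. Suppose that
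\begin{gather}
T\ge1/p_{n+1},\qquad\eta T\ge1,\qquad\omega_T^*(A)\le\eta,\label{e:h1}\\
b_T\ge C_1(\eta T+\Omega\sqrt T).\label{e:h2}
\end{gather}
Then $F(r)\le Cb_T^2/(Tr)$ for all $r\ge Cb_T$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $\lambda_0=\lambda(A_0,\mu_0)>0$, and take $K$ valid on a neighborhood of $A_0$. Put $\omega_j=\omega_j(A_0)+2^{-j}$. Choose $m$ with $\omega_m\le c_0$, and then $n>m$ with $C_1\omega_n<\lambda_0/2$. Since $b_T\ge\lambda_0T$, conditions \eqref{e:h1} and \eqref{e:h2} hold strictly at $(A_0,\mu_0)$ for some large $T$. All the hypotheses then hold on a neighborhood, with the same $T$. On that neighborhood $F(r)\le C/r$ for large $r$, uniformly.

Lemma~\ref{l:pert} with $r=\frac14\log(1/\|A-B\|_0)$, applied to $(A,B)$ and to $(B,A)$, gives \eqref{e:mod}. With $r=\sqrt N$ it gives the upper bound in \eqref{e:rate}. The lower bound follows from subadditivity.
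\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:bunched}]
We may increase $D$ so that $D\ge2\alpha$, and then $\beta=\alpha/(D-\alpha)$. By Lemma~\ref{l:pert} it suffices to prove $F(r)\le Cr^{-\beta}$ for large $r$, uniformly on a neighborhood where \eqref{e:bunched} holds. Constants may depend on this neighborhood and on $\mu$.

Take $\omega_j=C\theta^{\alpha j}$, fix $m$, and put
\[
T_n=\lceil C\theta^{-Dn}\rceil,\qquad w_n=\theta^{-(D-\alpha)n}.
\]
There is $n_0>m$ such that \eqref{e:h1} holds for $T=T_n$ whenever $n\ge n_0$. Also $\omega_nT_n+\Omega\sqrt{T_n}\le Cw_n$. Choose $C'$ so large that $b_{T_n}>C'w_n$ implies \eqref{e:h2}, and that $b_{T_{n_0}}\le C'w_{n_0}$. Given $r$, let $k\ge n_0$ be the largest index with $C''w_k\le r$, where $C''$ is a large constant. Then $\theta^{\alpha k}\le Cr^{-\beta}$.

If $b_{T_k}\le C'w_k$, Lemma~\ref{l:block} with $n=0$ gives $F(r)\le Cw_k/T_k\le C\theta^{\alpha k}$. Otherwise let $n\in(n_0,k]$ be the first index with $b_{T_n}>C'w_n$. Subadditivity gives $b_{T_n}\le Cb_{T_{n-1}}\le Cw_n$. Proposition~\ref{p:key} applies, and
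\[
F(r)\le\frac{Cw_n^2}{T_nr}\le\frac{C\theta^{-(D-2\alpha)k}}{w_k}=C\theta^{\alpha k}.\qedhere
\]
\end{proof}

\subsection{Standing notation and the two cases}
We now assume the hypotheses of Proposition~\ref{p:key} and straighten $A$ as in Section~\ref{s:past}. The bounds $\omega_j(A)\le\omega_j$ for $j\le n$, and $\omega^*_T(A)\le\eta$, persist up to a factor $C$. Write $b=b_T$ and $\rho=Mb$. The large constants $M$ and $C_1$ are chosen last, in this order, and $C,c$ do not depend on them.

Since $b\le CT$, condition \eqref{e:h2} forces $T$ to be large and $\eta$ to be small. By \eqref{e:words} and \eqref{e:h1}, $n\le C\log T$. We write $o(b)$ for any quantity of modulus at most $Cb/C_1$. Thus $n$, $\log T$, $\eta T$ and $\Omega\sqrt T$ are all $o(b)$. For each fixed $c$ we may assume $e^{-cb}\le1/T\le\eta$.

For $k=1,2$ define
\[
\iota_k(y)=\inf_z\ \inf_{V\subset\mathbb P^1,\ \#V=k}\PP_z\big(d(s,V)>e^{-y}\big),\qquad\iota^s=\iota_2(10\rho).
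\]
Let $\iota^u$ be the corresponding number for the time-reversed cocycle. The next two propositions are proved in Sections~\ref{s:atomic} and~\ref{s:spread}.

\begin{proposition}\label{p:atomic}
If $M$ and $C_1$ are large enough, then $F^s(r)\le C_M\frac bT\big(\iota^s+\frac br\big)$ for $r\ge Cb$.
\end{proposition}

\begin{proposition}\label{p:spread}
We have $\iota^sF^u(4r)\le C\frac\rho rF^u(r)$ for $r\ge C$.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{p:key}]
The statement is invariant under time reversal, so we may assume $\iota^u\le\iota^s$. The reversed form of Proposition~\ref{p:atomic} gives $F^u(r)\le C_M\frac bT(\iota^s+\frac br)$. If $\iota^s\le b/r$, use $F^u(4r)\le F^u(r)$. Otherwise use Proposition~\ref{p:spread}. In both cases $F^u(4r)\le C_M'b^2/(Tr)$.
\end{proof}

\section{Case 1: the stable direction is nearly atomic}\label{s:atomic}

We prove Proposition~\ref{p:atomic}. Fix a small $\eps>0$, depending only on $\Sigma,L,K$. Let $\iota_0\le\eps^4$ be a small constant, which may also depend on $m$ and $M$. If $\iota^s\ge\iota_0$, Lemma~\ref{l:block} suffices. Otherwise take any $\iota\in(\iota^s,\iota_0)$. It is enough to prove the bound with $\iota$ in place of $\iota^s$.

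\subsection{An almost invariant field}
Put
\[
(k,\kappa,\zeta)=\begin{cases}(1,\ \iota/\eps^2,\ e^{-5\rho})&\text{if }\iota_1(5\rho)<\iota/\eps^2,\\(2,\ \iota,\ e^{-10\rho})&\text{otherwise.}\end{cases}
\]
There are a past, whose conditional measure we denote by $\PP_*$, and a set $V$ of $k$ directions, with $\PP_*(d(s,V)>\zeta)\le\kappa$. Write $V_t=A^tV$. By \eqref{e:angle},
\begin{equation}\label{e:track}
d(s,v)\le\zeta\ \text{ and }\ R_t\le\rho\quad\Longrightarrow\quad d(s_t,v_t)\le e^{2\rho}\zeta\le\eta.
\end{equation}

Let $\cO_0\in\cG_{2T}$ be the event that $R_{2T}\le\rho$ and that
\begin{equation}\label{e:light}
\PP_*(d(s,V)>\zeta\mid\cG_t)\le\kappa/\eps\qquad(t\le2T).
\end{equation}
By Doob's inequality and Lemma~\ref{l:block}, $\PP_*(\cO_0^c)\le2\eps$ when $M$ is large. On $\cO_0$ we also have
\begin{equation}\label{e:heavy}
\PP_*(d(s,v)\le\zeta\mid\cG_t)\ge\kappa/(2\eps^2)\qquad(v\in V,\ t\le2T).
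\end{equation}
For $k=1$ this follows from \eqref{e:light}, as $\kappa\le\eps^2$. For $V=\{v,w\}$, \eqref{e:track} gives $\PP_*(d(s,w)>\zeta\mid\cG_t)\ge\iota_1(5\rho)\ge\kappa/\eps^2$, and we subtract \eqref{e:light}.

Let $\cO\subset\cO_0$ be the event that $\PP_*(\cO_0^c\mid\cG_t)\le\sqrt\eps$ for all $t\le2T$. Doob's inequality gives $\PP_*(\cO^c)\le2\sqrt\eps$, so Lemma~\ref{l:hit} applies to $\cO$. We write $d_H$ for the Hausdorff distance.

\begin{lemma}\label{l:field}
There are sets $E(x)$ of $k$ directions, depending only on the state of $x$, with the following properties, where $E_t=E(f^tx)$.
\begin{enumerate}
\item On $\cO$ we have $d_H(V_t,E_t)\le C\eta$ for $t\le T$.
\item For all $x$ we have $d_H(A(x)E(x),E(fx))\le C\eta$.
\item If $x\sim_jy$ with $0\le j\le n$, there is a matrix $G$ with $\|G^{\pm1}\|\le C$, $\|G-I\|\le C\omega_j$ and $d_H(GE(x),E(y))\le C\eta$.
\item For some constant $C_2$, the event
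\[
\cB=\{\exists\,t\in[0,T]:R_t\le\rho/3,\ d(s_t,E_t)>C_2\eta\}
\]
satisfies $\PP_z(\cB)\le C\iota$ for every past $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x,x'\in\cO$ and $t,t'\le T$. Suppose that $f^tx$ and $f^{t'}x'$ agree on $[-j,n]$, where $0\le j\le n$. We claim that
\begin{equation}\label{e:match}
d_H(HV_t(x),V_{t'}(x'))\le C\eta
\end{equation}
for a stable holonomy $H$ between two points that agree on $[-j,\infty)$.

Append a common word of length $T$ to the pasts of $f^tx$ and $f^{t'}x'$. For each of these pasts, the words that rule out $\cO_0$ have conditional probability at most $\sqrt\eps$. Since $(1+L^2)\sqrt\eps<1$, some word does so for neither. Condition on it, and let $\nu,\nu'$ be the resulting laws of $s_t,s_{t'}$. By \eqref{e:track}--\eqref{e:heavy}, $\nu$ has mass at most $\kappa/\eps$ outside the closed $\eta$-neighborhood of $V_t(x)$. It has mass at least $\kappa/(2\eps^2)$ within $\eta$ of each point of $V_t(x)$. The same holds for $\nu'$ and $V_{t'}(x')$. Now apply the comparison principle. The holonomy in it is within $C\eta$ of a fixed $H$, by the bound on $\omega_T^*$. Since $\kappa/(2\eps^2)>L^2\kappa/\eps$, we obtain \eqref{e:match}.

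For each state, Lemma~\ref{l:hit} gives $x\in\cO$ and $t<T$ such that $f^tx$ has that state. Define $E$ there to be $V_t(x)$. Then (1) is \eqref{e:match} with $j=n$. Item (2) follows from (1), because every word of length $2n+3$ occurs on $\cO$.

For (3), pass through the state that agrees with $x$ on $[-j,n]$ and with $y$ on $[-n,j]$. For two states that agree on $[-j,n]$, use \eqref{e:match}. For two states that agree on $[-n,j]$, Lemma~\ref{l:hit} gives $x',x''\in\cO$ that have these states at some time $t$ and agree up to the place $t+j$. Then $V_t(x'')=H^u_{f^tx',f^tx''}V_t(x')$, and we use (1).

We turn to (4). The definition of $E$, \eqref{e:light} and the comparison principle give a constant $C'$ with
\begin{equation}\label{e:single}
\PP_z(d(s,E_0)>C'\eta)\le C\iota\qquad\text{for all }z.
\end{equation}
Let $\cB'$ be the event that $R_t\le\rho$ and $d(s_t,E_t)>(C'+2)\eta$ for some $t\le2T$. For $v\in V$, let $\tau_v$ be the first time that $d(v_t,E_t)>(C'+1)\eta$. This is a stopping time. If $\cB'$ occurs and $d(s,v)\le\zeta$, then \eqref{e:track} shows that $\tau_v\le2T$ and $d(s_{\tau_v},E_{\tau_v})>C'\eta$. Applying \eqref{e:single} at $\tau_v$ gives $\PP_*(\cB')\le C\iota$.

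Finally, fix $z$, and let $\tau$ be the first visit to its state. With $\PP_*$-probability at least $c_1/2$ we have $\tau\le T$ and $R_\tau\le\rho/3$. If $C_2$ is large, the comparison principle at time $\tau$ gives $\PP_*(\cB')\ge\frac12c_1L^{-2}\PP_z(\cB)$.
\end{proof}

\subsection{Labeling the directions}
By (2), (3) with $j=0$, and transitivity,
\begin{equation}\label{e:diam}
\diam E(x)\le C\diam E(y)+C\eta\qquad\text{for all }x,y.
\end{equation}
Fix a constant $C_3$ much larger than those in Lemma~\ref{l:field}. Call $E$ \emph{separated} if $\diam E\ge C_3\eta$ everywhere. If $E$ is not separated, then $\diam E\le C\eta$ everywhere. In that case we use a single label, and choose any $a_1(x)\in E(x)$ depending only on the state.

Suppose $E$ is separated. The matrices in (2) and (3) then induce bijections between the two-point sets involved. These bijections respect inverses and products of boundedly many factors. We claim that a product $G$ within $C\omega_m$ of $I$ cannot induce the transposition of a set $E(x)=\{a,a'\}$. View $\mathbb P^1$ as a sphere in $\mathbb R^3$. If $c_0$ is small, $G-\mathrm{id}$ is $1$-Lipschitz on it. The identity
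\[
(Ga-a)-(Ga'-a')=(Ga-a')-(Ga'-a)+2(a'-a)
\]
then gives $d(Ga,a')+d(Ga',a)\ge d(a,a')\ge C_3\eta$, which proves the claim. This fixes $c_0$. From now on constants may depend on $m$.

In each $m$-cylinder, order $E$ at one point and transport the order by (3). We obtain labels $E(x)=\{a_1(x),a_2(x)\}$. By the claim, every matrix in (3) with $j\ge m$ respects them. Moreover the permutation $\pi(x)$ of the labels induced by $A(x)$ is constant on $(m+1)$-cylinders. Indeed, let $x\sim_{m+1}y$, and let $G,G'$ be given by (3) for $(x,y)$ and $(fx,fy)$. The claim applies to $A(x)^{-1}G'^{-1}A(y)G$.

In both cases consider the extension $(x,i)\mapsto(fx,\pi(x)i)$, which is just $f$ if there is one label. With symbols $(x_{-m-1}\dots x_{m+1},i)$ it is a subshift of finite type, from a finite list determined by $\Sigma$ and $m$. It preserves the fully supported product of $\mu$ with the uniform measure on labels. So it is either transitive or the union of two transitive components, each a graph over $\Sigma$. On each component the normalized measure lies in $\cM_C$.

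Set $\phi(x,i)=\log|A(\hat x)a_i(x)|$, where $\hat x$ is a fixed point of the $n$-cylinder of $x$. This function depends only on the state and the label. By (3), it varies by at most $C\omega_j$ on $j$-cylinders for $m\le j\le n$. Hence Lemma~\ref{l:diff} applies on each component, with $C\Omega$ in place of $\Omega$. Let $\bar\phi(x,i)$ be the mean of $\phi$ on the component of $(x,i)$, and put
\[
Z(x)=\max_i\ \osc_{t\in[0,T]}\big(S_t\phi(x,i)-t\bar\phi(x,i)\big).
\]
Lemma~\ref{l:diff} and \eqref{e:cond} give $\EE_zZ=o(b)$. Cutting into pieces as in Lemma~\ref{l:block} improves this to
\begin{equation}\label{e:Z}
\EE_z\exp(cC_1Z/b)\le2\qquad\text{for all }z.
\end{equation}

Say that $v$ \emph{follows the label $i$} up to time $t$ if, for each $j<t$, the direction $v_j$ is within $C\eta$ of the direction labeled by the $j$th iterate of $(x,i)$. In that case
\begin{equation}\label{e:follow}
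|g_t(v)-S_t\phi(x,i)|\le C\eta t.
\end{equation}
If $t=T$, $cb\le R_T\le Cb$ and $Z=o(b)$, then \eqref{e:osc} and \eqref{e:follow} imply
\begin{equation}\label{e:drift}
cb\le|\bar\phi(x,i)|\,T\le Cb.
\end{equation}
By Lemma~\ref{l:block} and \eqref{e:Z}, these conditions on $R_T$ and $Z$ hold with $\PP_z$-probability at least a constant $c_2(\Sigma,L,K)>0$. We take $2\sqrt\eps<c_2$.

\subsection{One direction carries almost all of the mass}

\begin{lemma}\label{l:one}
There is an invariant choice of label, with corresponding direction $a(x)$, such that the event
\[
\cB^*=\{R_T\le\rho/3\text{ and }d(s_t,a(f^tx))>C\eta\text{ for some }t\in[0,T]\}
\]
satisfies $\PP_z(\cB^*)\le C\iota$ for every $z$.
\end{lemma}

\begin{proof}
If $E$ is not separated, this is Lemma~\ref{l:field}(4). Suppose it is separated, so that $V=\{v,w\}$. On $\cO$ the directions $v$ and $w$ follow the two labels up to time $T$. By \eqref{e:angle} and \eqref{e:diam}, $|g_T(v)+g_T(w)|\le C$ there. Choose $x\in\cO$ with $cb\le R_T\le Cb$ and $Z=o(b)$. Both means $\bar\phi(x,i)$ satisfy \eqref{e:drift}, and their sum is $o(b)/T$. They therefore have opposite signs, and the extension has two components. Let $a^+$ be the direction whose mean $\gamma^+\ge cb/T$ is positive, and let $S^+_t$ be its Birkhoff sums. Let $a$ be the other direction, and put
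\[
q=\sup_z\PP_z\big(d(s,a^+(x))\le C_2\eta\big).
\]
By separation, an orbit that stays within $C_2\eta$ of $E$ cannot pass from one component to the other. So it suffices to prove $q\le C\iota$.

We use two stopping times. Let $\sigma$ be the first $t$ such that either $t\le T$ and $R_t>\rho/3$, or $t\ge T$ and $S_t^+<\gamma^+t/2$. If the latter happens with $jT\le t<(j+1)T$, then $\sum_{i\le j}Z\circ f^{iT}\ge cjb$. By \eqref{e:Z} this has probability at most $2^{j+1}e^{-cC_1j}$. Together with Lemma~\ref{l:block}, this gives $\PP_z(\sigma<\infty)\le1/2$.

Let $\xi_t$ be the image under $A^t$ of a most expanded direction. It is $\cG_t$-measurable, and the singular value decomposition gives $d(s_t,\xi_t)\le e^{-2g_t(s)}$. Let $\tau$ be the first $t\ge T$ with $d(\xi_t,a^+(f^tx))>(C_2+1)\eta$.

Suppose that $d(s,a^+(x))\le C_2\eta$ and that $\cB$ does not occur. We claim that
\begin{equation}\label{e:stay}
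d(s_t,a^+(f^tx))\le(C_2+2)\eta\qquad\text{for }t<\min(\sigma,\tau).
\end{equation}
For $t\le T$ this holds because $\cB$ does not occur. If $T\le t<\sigma$ and the inequality holds before $t$, then \eqref{e:follow} gives $g_t(s)\ge\gamma^+t/4$, and so $d(s_t,\xi_t)\le\eta$. When $t<\tau$ this proves the inequality at $t$, and the claim follows by induction.

Since $g_t(s)/t\to-\lambda\le0$, the time $t=\min(\sigma,\tau)$ is almost surely finite on this event. By \eqref{e:stay} at time $t-1$, the direction $s_t$ is within $C(C_2+2)\eta$ of $a^+(f^tx)$. By separation it is farther than $C_2\eta$ from $a(f^tx)$. If $\tau<\sigma$, then $d(s_t,\xi_t)\le\eta$, so $s_t$ is also farther than $C_2\eta$ from $a^+(f^tx)$. Thus either $d(s_t,E_t)>C_2\eta$, or $\sigma<\infty$ and $d(s_\sigma,a^+(f^\sigma x))\le C_2\eta$. Conditioning at the stopping times, these events have probability at most $C\iota$ and $q/2$. Hence $q\le C\iota+q/2$.
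\end{proof}

\subsection{Proof of Proposition \ref{p:atomic}}
Let $-\gamma$ be the mean of $\phi$ along $a$, and write $g=g(s)$. For $\iota_0$ small, Lemma~\ref{l:one} and \eqref{e:drift} give $cb\le|\gamma|T\le Cb$. By \eqref{e:follow},
\begin{equation}\label{e:incr}
|g_T+\gamma T|\le Y+C\rho\one_{\cB^*},\qquad Y=C\eta T+Z+(R_T+|\gamma|T)\one_{R_T>\rho/3}.
\end{equation}
The function $Y$ is $\cG_T$-measurable, and $\EE_ze^{cY/b}\le C$. Moreover $\sup_z\EE_zY/b$ is as small as we wish when $M$ and $C_1$ are large. Since $\EE g_T=-\lambda T\le0$, taking expectations in \eqref{e:incr} shows that $\gamma>0$, provided $M\iota_0$ is small. The variables $X_j=Y\circ f^{jT}-\gamma T$ therefore satisfy
\[
\EE(e^{cX_j/b}\mid\cG_{jT})\le e^{-c'}
\]
for suitable $c,c'>0$.

Split each interval in the definition of $F^r_{NT}(-g)$ into a run of whole blocks $[jT,(j+1)T]$ and at most two partial blocks. Charge $r/3$ to each part. Lemma~\ref{l:block} and \eqref{e:incr} give
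\[
F^r_{NT}(-g)\le\sum_{j<N}\Big((R^*\one_{R^*>r/3})\circ f^{jT}+C\rho\one_{\cB_j^*}\Big)+\sum_{i\le j<N}\Big(X_i+\dots+X_j-\frac r3\Big)_+,
\]
where $\cB_j^*$ is $\cB^*$ shifted by $jT$. The $(i,j)$ term of the last sum has expectation at most $Cb\,e^{-cr/b-c'(j-i)}$. Hence $TF^s(r)\le Cb\,e^{-cr/b}+C\rho\iota$, which proves the proposition.\qed

\section{Case 2: the stable direction is spread out}\label{s:spread}

We prove Proposition~\ref{p:spread}. The point is that no direction chosen with knowledge of the past alone can shrink very much.

\begin{lemma}\label{l:spread}
Let $y\ge1$ and $\iota=\iota_2(y)>0$. For every past $z$ and every direction $v$,
\[
\EE_z\sup_{t\ge0}(-g_t(v))\le Cy/\iota.
\]
\end{lemma}

\begin{proof}
Let $\tau_0=0$, and let $\tau_j$ be the first $t>\tau_{j-1}$ with $g_t(v)\le g_{\tau_{j-1}}(v)-y-\log2$. Let $J$ be the number of finite $\tau_j$ with $j\ge1$. It suffices to show $\EE_zJ\le2/\iota$.

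A unitary frame with first vector $v_t$ gives a coordinate $\chi_t\in\mathbb C$ on $\mathbb P^1\setminus\{v_t\}$. It satisfies $|\chi_t(w)|\le1/d(w,v_t)$ and $|\chi_t(w)-\chi_t(w')|\ge d(w,w')$. In these coordinates $(A^{\tau_j})^{-1}$ is an affine map, whose ratio has modulus $h_j=e^{-2g_{\tau_j}(v)}$. Note that $h_j\ge4e^{2y}h_{j-1}$. Let $B_j\subset\mathbb C$ be the image of $\{|\chi_{\tau_j}|\le e^y\}$ under this map. It is a disk of radius $e^yh_j$.

Call $j\ge1$ \emph{good} if $B_j\cap\bigcup_{i<j}B_i$ lies in a closed disk of radius $e^{-y}h_j$. This is known at time $\tau_j$. Apply the definition of $\iota_2(y)$ at that time, to $v_{\tau_j}$ and the direction corresponding to the center of this disk. For good $j$ we obtain
\[
\PP_z\Big(\chi_0(s)\in B_j\setminus\bigcup_{i<j}B_i\ \Big|\ \cG_{\tau_j}\Big)\ge\iota.
\]
These events are disjoint. So the expected number of good indices is at most $1/\iota$.

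It remains to see that at least half of the indices are good. Let $N_j$ be the least number of closed disks of radius $2e^yh_j$ that cover $B_0\cup\dots\cup B_j$. Then $N_0=1$ and $1\le N_j\le N_{j-1}+1$. The disks used at step $j-1$ have radius at most $e^{-y}h_j/2$. If $j$ is not good, $B_j$ meets at least two of them. The disk concentric with $B_j$ and of twice its radius contains both, so $N_j\le N_{j-1}-1$. Hence every initial segment of indices contains at least as many good indices as others.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:spread}]
We may assume $\iota^s>0$. Write $g=g(u)$. Let $\sigma_0=0$, and let $\sigma_{k+1}$ be the first $t$ with $\max_{\sigma_k\le i\le t}g_i-g_t\ge2r$. At most $F_N^r(g)/r$ of the times $\sigma_1,\sigma_2,\dots$ lie in $[0,N]$. Put $W_k=\sup_{t\ge\sigma_k}(g_{\sigma_k}-g_t)$.

Suppose $i<j$ and $g_i-g_j>3r$. The first $\sigma_k$ after $i$ satisfies $\sigma_k\le j$ and $g_i-g_{\sigma_k}\le2r+C\le3r$. Thus $g_i-g_j-3r\le W_k$. Intervals with disjoint interiors give distinct $k$, and so
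\[
F_N^{3r}(g)\le\sum_{k\ge1:\ \sigma_k\le N}W_k.
\]
The $u$-state is $\cG_0$-measurable, so conditioning on $u$ as well as on $\cG_{\sigma_k}$ does not change the law of the later coordinates. Lemma~\ref{l:spread} bounds the conditional expectation of $W_k$ by $C\rho/\iota^s$. Hence $F^u(3r)\le C\rho F^u(r)/(\iota^sr)$. Replacing $3r$ by $4r$ absorbs the shift in $r$ caused by straightening.
\end{proof}

This completes the proofs of Theorems~\ref{t:bunched} and~\ref{t:main}.

\section{Optimality}\label{s:ex}

We prove Theorem~\ref{t:sharp}. A word that sends an expanding direction exactly to a contracting one is known to limit the regularity of the exponent; see \cite{Ki,BD}. We place such words on rare cylinders while keeping the holonomies small. In this section $\mu$ is Bernoulli, and constants do not depend on $n$ or $\eps$. Write $\Delta(X)=\operatorname{diag}(e^X,e^{-X})$.

\subsection{Markers}
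Let $0$ and $1$ be two of the symbols. Let $A_*$ be a cocycle that equals $\Delta(\phi(x_0))$ in some fixed basis, with $\phi(0)=0$. The \emph{marker} is the word $0^{2n}1$, and $p$ is its measure. For a matrix $G$ near $I$, let $A_G(x)=G$ if $x_{-n}\dots x_n$ is the marker, and $A_G(x)=A_*(x)$ otherwise. Thus $A_I=A_*$.

The cocycle $A_G$ has the holonomies $A_G^{\pm n}(y)^{-1}A_G^{\pm n}(x)$. The two products can differ only if one of them contains a marker. In that case all symbols at the relevant times are $0$, and each product is $I$ or $G$. So the holonomies take only the values $I$, $G$ and $G^{-1}$, and
\begin{equation}\label{e:dist}
\operatorname{dist}_{\cH}(A_G,A_{G'})\le C\|G-G'\|,\qquad\|A_G-A_{G'}\|_\alpha\le C\theta^{-\alpha n}\|G-G'\|.
\end{equation}
Markers cannot overlap, so the sums $X_1,X_2,\dots$ of $\phi$ between the centers of successive markers are i.i.d. By Kac's formula, $\lambda_+(A_G)=p\Lambda(G)$, where $\Lambda(G)$ is the top exponent of the i.i.d.\ matrices $G\Delta(X_i)$, written in the fixed basis. We will also use that
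\begin{equation}\label{e:cancel}
\|\Delta(X')Q\Delta(X)\|\le3\|Q\|e^{X+X'-2\min(X,X')}\qquad\text{if }Q_{11}=0\text{ and }X,X'\ge0.
\end{equation}

\subsection{Equal exponents: proof of (1) and (4)}
Let $0$ be a least likely symbol. The least possible $D$ is $2\log\mu[0]/\log\theta$, and $p$ is comparable to $\theta^{Dn}$.

Let $A_0=\mat1101$ where $x_0=1$, and $A_0=I$ elsewhere, with trivial holonomies. This cocycle is fiber-bunched and has zero exponents. Define $A_*$ by replacing $\mat1101$ with $\mat{e^\eps}10{e^{-\eps}}$. Its eigenbasis is $(1,0)$, $(1,-2\sinh\eps)$. Let $G_z$ have matrix $\mat z{-1}12$ in this basis. In the standard basis $G_0=\mat10{-2\sinh\eps}1$, and $\|G_z-G_0\|\le C|z|/\eps$.

Here $X_i\ge0$. With probability at least $3/4$, no marker begins in the $\lfloor1/(4p)\rfloor$ places after a given one. By the law of large numbers, $\PP(X_1\ge c\eps/p)\ge1/2$ for large $n$. Apply subadditivity to products of two factors and use \eqref{e:cancel}. This gives
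\[
\Lambda(G_0)\le\EE X_1+C-c\eps/p.
\]
On the other hand, the $(1,1)$ entry of $G_z\Delta(X_N)\cdots G_z\Delta(X_1)$ is a polynomial in $z$ of degree $N$, with leading coefficient $e^{X_1+\dots+X_N}$. The mean of $\log|z-z_0|$ over $z\in[0,\delta]$ is at least $\log\delta-C$, for every $z_0\in\mathbb C$. So the mean of $\Lambda(G_z)$ over $[0,\delta]$ is at least $\EE X_1+\log\delta-C$.

Take $\log(1/\delta)=c'\eps/p$ with $c'$ small. When $\eps/p$ is large, some $z\in(0,\delta]$ satisfies
\[
\lambda_+(A_{G_z})-\lambda_+(A_{G_0})\ge c\eps.
\]
Fixing a small $\eps$ and letting $n\to\infty$ proves (4), by \eqref{e:dist}.

For (1) with $\alpha<D/2$, take $\eps=\eps_0\theta^{\alpha n}$ with $\eps_0$ small and fixed. For large $n$, both cocycles are within $C\eps_0$ of $A_0$ in $C^\alpha$, and within $\sqrt\delta$ of each other. Also $\log(1/\delta)$ is comparable to $\eps_0\theta^{-(D-\alpha)n}$. So the exponent $\alpha/(D-\alpha)$ is attained.

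For $\alpha\ge D/2$ we use the balanced Derrida--Hilhorst example \cite{DH,GG}. Let $\phi(x_0)$ be small, nonzero and of mean zero, and put $B_\delta=\mat{e^\phi}\delta\delta{e^{-\phi}}$. Then $B_0$ is fiber-bunched and has zero exponents. The entries of $B_\delta$ are positive, so we obtain a lower bound by following the better diagonal entry in each block of length $N$:
\[
N\lambda_+(B_\delta)\ge\EE|S_N\phi|-\log(C/\delta)\ge c\sqrt N-\log(C/\delta).
\]
Taking $N=\lceil C'\log^2(1/\delta)\rceil$ gives $\lambda_+(B_\delta)\ge c/\log(1/\delta)$.

\subsection{Distinct exponents: proof of (2) and (3)}
Use four symbols $0,1,+,-$, on which $\phi$ takes the values $0,0,h,-h$, where $h>0$ and $e^{2h}\theta^\alpha<1$. Let $\mu[0]=\mu[1]=1/4$ and $\mu[-]/\mu[+]=e^{-ah}$, with $0<a\le1$. The cocycle $A_0=A_*=\Delta(\phi)$ is fiber-bunched and has distinct exponents. Let $\eps=e^{-kh}$ be small, with $k\in\mathbb N$, and assume $p\le\eps^{2a}$. Put $G_z=\mat1{-\eps z}\eps1$. The $(1,1)$ entry of $G_1\Delta(-kh)G_1$ vanishes.

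The walk $S_t\phi$ on $h\mathbb Z$ has Green function $\Gamma(y)=\Gamma(0)\min(1,e^{ay})$. Let $\pi$ be the law of $X_1$. Summing over the position of a later marker gives
\begin{equation}\label{e:renewal}
\sum_{j\ge1}\pi^{*j}=p\Gamma,\qquad\text{and hence}\qquad p\Gamma-p^2\,\Gamma*\Gamma\le\pi\le p\Gamma.
\end{equation}
Since $\Gamma*\Gamma(-kh)\le Ck\eps^a$ and $pk$ is small, we obtain
\[
\PP(X_1=-kh)\ge cp\eps^a,\qquad\PP(X_1\ge c/p)\ge\tfrac12,\qquad\EE|X_1|\le\EE X_1+Cp.
\]
The norm of $G_1\Delta(X_3)G_1\Delta(X_2)G_1\Delta(X_1)$ is at most $(1+\eps^2)^{3/2}e^{|X_1|+|X_2|+|X_3|}$. By \eqref{e:cancel}, this bound improves by a factor $3e^{-2c/p}$ when $X_2=-kh$ and $X_1,X_3\ge c/p$. Therefore
\begin{equation}\label{e:upper}
\Lambda(G_1)\le\EE X_1+Cp+\eps^2-c\eps^a\le\EE X_1-\tfrac c2\eps^a.
\end{equation}

For a lower bound, let $Q(z)$ be the $(1,1)$ entry of $G_z\Delta(X_N)\cdots G_z\Delta(X_1)$, divided by $e^{X_1+\dots+X_N}$. Then $Q(0)=1$. In the expansion over paths, an excursion to the second coordinate from marker $i$ to marker $j$ has weight $-\eps^2ze^{-2(X_{i+1}+\dots+X_j)}$. So for $|z|\le8$,
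\[
\log|Q(z)|\le U:=\sum_{1\le i<j\le N}\log\big(1+e^{-2(X_{i+1}+\dots+X_j)}\big).
\]
By \eqref{e:renewal}, $\EE U\le Np\sum_y\Gamma(y)\log(1+e^{-2y})\le CNp$.

Jensen's formula shows that $Q$ has at most $CU$ zeros in $|z|<4$. Divide $Q$ by their Blaschke product for this disk. By Harnack's inequality, the quotient has modulus at least $e^{-CU}$ on $|z|\le2$. For $\delta\le1/2$, the mean of $\log|Q|$ over $[1,1+\delta]$ is therefore at least $-CU\log(1/\delta)$. Letting $N\to\infty$, we find that the mean of $\Lambda(G_z)$ over this interval is at least $\EE X_1-Cp\log(1/\delta)$.

Take $\log(1/\delta)=c'\eps^a/p$ with $c'$ small, and compare with \eqref{e:upper}. Some $z\in(1,1+\delta]$ satisfies $\lambda_+(A_{G_z})-\lambda_+(A_{G_1})\ge cp\eps^a$. Thus, for fixed $\beta\ge1$,
\begin{equation}\label{e:final}
\big(\lambda_+(A_{G_z})-\lambda_+(A_{G_1})\big)\log^\beta(1/\delta)\ge c\,p^{1-\beta}\eps^{a(1+\beta)}.
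\end{equation}

For (2), take $\beta=1$, fix a small $\eps$, and let $n\to\infty$. By \eqref{e:dist}, the two cocycles are within $C\eps$ of $A_0$ in $\cH$, and within $\delta$ of each other.

For (3), take $\eps$ comparable to $\theta^{2\alpha n}$. By \eqref{e:dist}, both cocycles tend to $A_0$ in $C^\alpha$, and they are within $\delta$ of each other for large $n$. Since $p=4^{-2n-1}$, we can choose $a$ so small that $p\le\eps^{2a}$ for large $n$ and the right side of \eqref{e:final} tends to infinity. This completes the proof of Theorem~\ref{t:sharp}.\qed

\end{document}
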